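\documentclass[10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\shh}{\sh_{\hbar}}
\newcommand{\CA}{\mathcal{C}\langle A \rangle}
\newcommand{\Hhat}{\widehat{\mathfrak{H}^{0}}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Double shuffle relation for a $q$-analogue of SMZV]
{A short proof of the double shuffle relation for a $q$-analogue of symmetric multiple zeta value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Takeyama defined a $q$-analogue of symmetric multiple zeta values and
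  proved its double shuffle relation,
  assuming in the shuffle part that one of the two indices is admissible.
  We give a short proof which does not need this assumption.
  As a consequence, the Ohno-type relation also holds without any admissibility condition.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

For positive integers $k_{1}, \ldots , k_{r}$ with $k_{r}\ge 2$, the series
\begin{align*}
  \zeta(k_{1}, \ldots , k_{r})=\sum_{0<m_{1}<\cdots <m_{r}}
  \frac{1}{m_{1}^{k_{1}} \cdots m_{r}^{k_{r}}}
\end{align*}
is called a \textit{multiple zeta value} (MZV).
To an arbitrary tuple $\bk=(k_{1}, \ldots , k_{r})$ of positive integers,
Kaneko and Zagier \cite{KZ} attached the
\textit{symmetric multiple zeta value} (SMZV) $\zeta^{\mathcal{S}}(\bk)$.
It is the class modulo $\zeta(2)$ of
\begin{align}
  \sum_{i=0}^{r}(-1)^{k_{i+1}+\cdots +k_{r}}
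  \zeta(k_{1}, \ldots , k_{i})\,\zeta(k_{r}, \ldots , k_{i+1}),
  \label{eq:intro-S}
\end{align}
where divergent series are regularized.
The SMZVs satisfy the double shuffle relation
\begin{align}
  \zeta^{\mathcal{S}}(\bk \ast \bl) & =\zeta^{\mathcal{S}}(\bk)\,\zeta^{\mathcal{S}}(\bl),
  \label{eq:intro-harmonic}                                                                  \\
  \zeta^{\mathcal{S}}(\bk \sh \bl)  & =(-1)^{\wt(\bl)}\zeta^{\mathcal{S}}(\bk, \overline{\bl}),
  \label{eq:intro-shuffle}
\end{align}
where $\overline{\bl}$ is $\bl$ read backwards and $\wt(\bl)$ is the sum of its components
(see \cite{Jar, Kaneko, OSY}).

Let $q$ be a complex number with $0<|q|<1$, and put
\begin{align*}
  f_{m}=\frac{(1-q)q^{m}}{1-q^{m}} \qquad (m \ge 1).
\end{align*}
If $1/m$ is replaced by $f_{m}$, all the series in \eqref{eq:intro-S} converge.
Takeyama \cite{T} defined a $q$-analogue of SMZV ($q$SMZV) $\zeta_{q}^{\mathcal{S}}(\bk)$
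as the class of the resulting number in a ring
$\mathcal{Z}_{q}/(\mathcal{N}_{q}+\mathcal{P}_{q})$, recalled in Section \ref{sec:qMZV}.
His main theorem \cite[Theorem 6.6]{T} states that the $q$SMZVs satisfy
\eqref{eq:intro-harmonic} for all $\bk$ and $\bl$,
and \eqref{eq:intro-shuffle} when $\bk$ or $\bl$ is admissible, that is, does not end in $1$.
The remaining case of \eqref{eq:intro-shuffle} is left open there.

The proof in \cite{T} uses a second representative of $\zeta_{q}^{\mathcal{S}}(\bk)$.
It is a limit of truncated sums, modeled on those of Ono, Seki and Yamamoto \cite{OSY},
which are attached to certain non-commutative polynomials $E_{\bk}$.
After proving the shuffle relation for the truncated sums,
one has to show that the limit exists, that the two representatives agree,
and that the $q$-shuffle product of $E_{\bk}$ and $E_{\bl}$ is
again a linear combination of such polynomials.
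These three calculations fill most of \cite[Appendix B]{T}.
The last statement is false for $\bk=\bl=(1)$, which is the reason for the restriction.

In this paper we prove \eqref{eq:intro-harmonic} and \eqref{eq:intro-shuffle} for the $q$SMZVs
and for all $\bk, \bl$ (Theorem \ref{thm:main}),
using neither truncation nor the polynomials $E_{\bk}$.
The main observation is Proposition \ref{prop:key}.
The $q$-shuffle product differs from the ordinary one only by terms in which letters are merged,
and if one factor is admissible, each of these terms is sent into $\mathcal{N}_{q}$.
This allows us to represent $\zeta_{q}^{\mathcal{S}}(\bk)$ by a polynomial
built with the \textit{ordinary} shuffle product (Theorem \ref{thm:comparison}).
Then \eqref{eq:intro-shuffle} is an identity of polynomials (Proposition \ref{prop:word}),
and no question of convergence or closedness arises.
The only result quoted in the proof is
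the commutativity and associativity of quasi-shuffle products.

The definitions, the proof of Proposition \ref{prop:product} and
the short proof of \eqref{eq:intro-harmonic} follow \cite{T} (see also \cite{T1}).
The passage from Proposition \ref{prop:key} to \eqref{eq:intro-shuffle} is modeled on
the argument of Kaneko and Zagier for SMZVs.
Bachmann and Risan \cite[Section 3]{BR} carried out that argument for formal MZVs,
starting from the regularization theorem of Ihara, Kaneko and Zagier \cite{IKZ}.
The grouping of terms in our proof of Theorem \ref{thm:comparison}
appears in both \cite{BR} and \cite{T}.
Proposition \ref{prop:key} is a form of the principle that
regularized relations of MZVs come from relations of convergent $q$-series;
see Burmester \cite{Bur} for a formal version in another model.
We are not aware of an earlier proof of \eqref{eq:intro-shuffle} for the $q$SMZVs
in the non-admissible case.

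Section \ref{sec:classical} recalls the algebra behind SMZVs.
In Section \ref{sec:qMZV} we compare the two shuffle products,
and in Section \ref{sec:word} we prove the identity of polynomials.
Section \ref{sec:qSMZV} gives the new representative of the $q$SMZV.
In Section \ref{sec:relations} we deduce the double shuffle relation,
the reversal relation and the Ohno-type relation.
Appendix \ref{sec:app} is not needed for these results.
It shows that our representative also agrees with the one defined by $E_{\bk}$,
so that the relations are proved for both descriptions of the $q$SMZV in \cite{T}.

We use the following conventions.
An \textit{index} is a tuple of positive integers, possibly empty,
and the empty index is admissible.
Concatenation is performed before any other product,
so that $ua \sh v$ means $(ua)\sh v$.
Linear maps, products and congruences are extended to formal power series in the usual way.
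All the arguments remain valid if $q$ is a variable and
the values are regarded as functions of $q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algebra of symmetric multiple zeta value}\label{sec:classical}

\subsection{Harmonic product and shuffle product}

In the non-commutative polynomial ring $\mathfrak{h}=\mathbb{Q}\langle x, y\rangle$
we put $g_{k}=yx^{k-1}$ and $g_{\bk}=g_{k_{1}}\cdots g_{k_{r}}$, with $g_{\varnothing}=1$.
Let $\mathfrak{h}^{1}$ be the $\mathbb{Q}$-span of all the $g_{\bk}$, and let
$\mathfrak{h}^{0}=\mathbb{Q}+y\mathfrak{h}x$ be the span of those with $\bk$ admissible.
The harmonic product $\ast$ on $\mathfrak{h}^{1}$ and the shuffle product $\sh$ on $\mathfrak{h}$
are the bilinear products with unit $1$ such that
\begin{align*}
  ug_{k}\ast vg_{l} & =(u\ast vg_{l})g_{k}+(ug_{k}\ast v)g_{l}+(u\ast v)g_{k+l}, \\
  uc\sh vc'         & =(u\sh vc')c+(uc\sh v)c' \qquad (c, c' \in \{x, y\}).
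\end{align*}
They are commutative and associative \cite{Hoffman},
and they preserve $\mathfrak{h}^{1}$ and $\mathfrak{h}^{0}$.
We write $\bk\ast\bl$ and $\bk\sh\bl$ for the formal sums of indices corresponding to
$g_{\bk}\ast g_{\bl}$ and $g_{\bk}\sh g_{\bl}$,
and extend functions of an index linearly.

Put $\psi(g_{\bk})=(-1)^{\wt(\bk)}g_{\overline{\bk}}$.
The counterpart of \eqref{eq:intro-S} in $\mathfrak{h}^{1}$ is
\begin{align}
  W(g_{\bk})=\sum_{i=0}^{r}g_{k_{1}}\cdots g_{k_{i}}\sh \psi(g_{k_{i+1}}\cdots g_{k_{r}}).
  \label{eq:def-W}
\end{align}
We regard $\psi$ and $W$ as linear maps on $\mathfrak{h}^{1}$.

\subsection{Words ending in $y$}

Put $Y(X)=\sum_{n\ge 0}y^{n}X^{n}$.
The $n$-th shuffle power of $y$ is $n!\,y^{n}$, so $Y(X)$ is the shuffle exponential of $yX$, and
\begin{align}
  Y(X)\sh Y(-X)=1.
  \label{eq:YY}
\end{align}
The next lemma is a form of the shuffle regularization formula in \cite{IKZ}.

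\begin{lem}\label{lem:reg}
  For $u\in\mathfrak{h}^{0}$, the series $u_{X}=uY(X)\sh Y(-X)$ lies in $\mathfrak{h}^{0}[[X]]$.
\end{lem}

\begin{proof}
  The case $u=1$ is \eqref{eq:YY}.
  Let $u=u'x$ with $u'\in y\mathfrak{h}$.
  We have $uY(X)=u'x+uY(X)yX$ and $Y(-X)=1-Y(-X)yX$.
  Sorting the terms of the shuffle product by the origin of their last letter, we get
  \begin{align*}
    u_{X}=(u'\sh Y(-X))x+u_{X}yX-u_{X}yX=(u'\sh Y(-X))x,
  \end{align*}
  whose coefficients lie in $y\mathfrak{h}x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A $q$-analogue of multiple zeta value}\label{sec:qMZV}

\subsection{Algebraic setting}

Let $\mathcal{C}=\mathbb{Q}[\hbar]$ and $\mathfrak{H}=\mathcal{C}\langle a, b\rangle$.
We regard $\mathfrak{h}$ as a subring of $\mathfrak{H}$ through
\begin{align*}
  x=a, \qquad y=ba,
\end{align*}
so that $g_{k}=ba^{k}$.
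Put $d=\hbar b$ (written $e_{1}-g_{1}$ in \cite{T}) and $A=\{d, g_{1}, g_{2}, \ldots\}$.
A product of elements of $A$, possibly empty, is called a \textit{monomial}.
The monomials form a $\mathcal{C}$-basis of a subalgebra $\CA$ of $\mathfrak{H}$.
Let $\Hhat$ be the $\mathcal{C}$-span of the monomials not ending in $d$.
Let $\mathfrak{n}_{0}$ be the $\mathcal{C}$-span of those among them
in which some $d$ stands to the left of some $g_{k}$ with $k\ge 2$.
We put
\begin{align*}
  \mathfrak{n}=\mathfrak{n}_{0}+\hbar\,\Hhat, \qquad
  \mathfrak{H}^{0}=\mathcal{C}+\sum_{k\ge 2}\CA g_{k}+\mathfrak{n}.
\end{align*}
A monomial ending in $g_{k}$ with $k\ge 2$ lies in $\mathfrak{n}_{0}$ if it contains $d$,
and in $\mathfrak{h}^{0}$ otherwise. Hence
\begin{align}
  \mathfrak{H}^{0}=\mathfrak{h}^{0}+\mathfrak{n}.
  \label{eq:H0}
\end{align}

We let $\hbar$ act on $\mathbb{C}$ as $1-q$.
The $\mathcal{C}$-linear map $Z_{q}: \Hhat\to\mathbb{C}$ is given on monomials by $Z_{q}(1)=1$ and
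\begin{align}
  Z_{q}(u_{1}\cdots u_{r})=\sum_{0<m_{1}<\cdots<m_{r}}\prod_{i=1}^{r}F(m_{i}; u_{i}),
  \label{eq:def-Zq}
\end{align}
where $F(m; d)=1-q$ and $F(m; g_{k})=f_{m}^{k}$.
The series converges absolutely, since $u_{r}\neq d$ and $f_{m}=O(|q|^{m})$.
We put
\begin{align*}
  \widehat{\mathcal{Z}_{q}}=Z_{q}(\Hhat), \qquad
  \mathcal{Z}_{q}=Z_{q}(\mathfrak{H}^{0}), \qquad
  \mathcal{N}_{q}=Z_{q}(\mathfrak{n}), \qquad
  \mathcal{P}_{q}=\sum_{k\ge 1}Z_{q}(g_{2k})\,\mathcal{Z}_{q}.
\end{align*}

\subsection{The $q$-shuffle product}

The $q$-shuffle product $\shh$ is the $\mathcal{C}$-bilinear product on $\mathfrak{H}$
with unit $1$ such that
\begin{align}
  ub\shh v  & =u\shh vb=(u\shh v)b,
  \label{eq:rule-b}                                       \\
  ua\shh va & =(ua\shh v+u\shh va+\hbar\, u\shh v)a.
  \label{eq:rule-a}
\end{align}
A word in $a, b$ is a sequence of \textit{blocks} $b^{j}a$ $(j\ge 0)$ followed by a power of $b$.
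By \eqref{eq:rule-b}, the final powers of $b$ are simply multiplied.
For blocks $c, c'$ the two rules give
\begin{align*}
  uc\shh vc'=(u\shh vc')c+(uc\shh v)c'+(u\shh v)(c\diamond c'), \qquad
  b^{i}a\diamond b^{j}a=\hbar\, b^{i+j}a.
\end{align*}
Thus the sequences of blocks are multiplied by a quasi-shuffle product.
One sums over all ways of interleaving the two sequences,
where a block of the first may be merged with a block of the second by $\diamond$.
Since $\diamond$ is commutative and associative, so is $\shh$ \cite{GK, Hoffman}.

We rescale the blocks by putting $y_{j}=d^{j-1}y$ for $j\ge 1$. The merging rules become
\begin{align}
  x\diamond x=\hbar x, \qquad x\diamond y_{j}=\hbar y_{j}, \qquad y_{i}\diamond y_{j}=y_{i+j}.
  \label{eq:merge}
\end{align}
The monomials are exactly the products $wd^{n}$, where $n\ge 0$ and
$w$ is a word in $x, y_{1}, y_{2}, \ldots$ which does not begin with $x$.
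Those spanning $\Hhat$ have $n=0$.
Those spanning $\mathfrak{n}_{0}$ have, in addition,
some $y_{j}$ with $j\ge 2$ to the left of some $x$.
In particular, $\CA$ and $\Hhat$ are closed under $\shh$.

Let $\iota: \CA\to\mathfrak{h}^{1}$ be the substitution $\hbar=0$.
It fixes $\mathfrak{h}^{1}$ and kills $d$, $\mathfrak{n}$ and every term with a merge. Hence
\begin{align}
  \iota(u\shh v)=\iota(u)\sh\iota(v).
  \label{eq:iota}
\end{align}

\begin{prop}\label{prop:product}
  We have $Z_{q}(u\shh v)=Z_{q}(u)Z_{q}(v)$ for $u, v\in\Hhat$.
\end{prop}

\begin{proof}
  Let $J$ be the operator on $t\,\mathbb{C}[[t]]$ which multiplies
  the coefficient of $t^{m}$ by $f_{m}$.
  From $1+(1-q)/f_{m}=q^{-m}$ we get $f_{m}f_{n}=f_{m+n}(f_{m}+f_{n}+1-q)$, that is,
  \begin{align*}
    J(\varphi)J(\chi)=J\bigl(J(\varphi)\chi+\varphi J(\chi)+(1-q)\varphi\chi\bigr).
  \end{align*}
  Define a $\mathcal{C}$-linear map $L$ on $\mathcal{C}+b\mathfrak{H}$ by
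  $L(1)=1$, $L(wb)=\frac{t}{1-t}L(w)$ and $L(wa)=J(L(w))$.
  By \eqref{eq:rule-b}, \eqref{eq:rule-a} and induction on the length of words,
  $L(u\shh v)=L(u)L(v)$.
  For a monomial, $L(u_{1}\cdots u_{r})$ is the series \eqref{eq:def-Zq}
  with the additional factor $t^{m_{r}}$.
  By absolute convergence we may put $t=1$.
\end{proof}

\subsection{Comparison of the two shuffle products}

\begin{prop}\label{prop:key}
  \begin{enumerate}
    \item[(i)] If $u\in\mathfrak{n}$ and $v\in\Hhat$, then $u\shh v\in\mathfrak{n}$.
    \item[(ii)] If $u\in\mathfrak{h}^{0}$ and $v\in\mathfrak{h}^{1}$,
      then $u\shh v-u\sh v\in\mathfrak{n}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We may assume that $u$ and $v$ are monomials, with $u \in \mathfrak{n}_{0}$ in (i).
  Expand $u\shh v$ by \eqref{eq:merge}.
  A term in which some $x$ is merged lies in $\hbar\,\Hhat$, and we discard it.
  In the remaining terms every $x$ survives, and every $y_{j}$ becomes some $y_{j'}$ with $j'\ge j$.
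  This proves (i).

  In (ii), the terms without a merge add up to $u\sh v$.
  In any other remaining term, a letter $y$ of $u$ has been merged into $y_{2}$.
  This $y_{2}$ stands to the left of the last letter of $u$, which is $x$.
  Hence the term lies in $\mathfrak{n}_{0}$.
\end{proof}

By Propositions \ref{prop:product} and \ref{prop:key},
$\mathcal{N}_{q}$ is an ideal of the ring $\widehat{\mathcal{Z}_{q}}$, and
\begin{align}
  Z_{q}(u\sh v)\equiv Z_{q}(u)Z_{q}(v) \mod \mathcal{N}_{q}
  \qquad (u\in\mathfrak{h}^{0}, \ v\in\mathfrak{h}^{1}).
  \label{eq:key}
\end{align}
It follows that $\mathcal{Z}_{q}=Z_{q}(\mathfrak{h}^{0})+\mathcal{N}_{q}$ is a subring,
in which $\mathcal{N}_{q}$ and $\mathcal{P}_{q}$ are ideals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shuffle relation for words}\label{sec:word}

We need the identity
\begin{align}
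  W(u\sh v)=W(u\,\psi(v)) \qquad (u, v\in\mathfrak{h}^{1}),
  \label{eq:word}
\end{align}
which is due to Kaneko and Zagier (see \cite[Section 3]{BR}).
We prove it with the parameter $\hbar$, since this takes little extra work.

Put $\bar{a}=-a-\hbar$.
Let $\sigma$ be the $\mathcal{C}$-linear anti-involution of $\mathfrak{H}$
with $\sigma(a)=\bar{a}$ and $\sigma(b)=b$.
Let $\psi_{\hbar}$ be the $\mathcal{C}$-algebra anti-endomorphism of $\CA$ with
$\psi_{\hbar}(d)=d$ and $\psi_{\hbar}(g_{k})=b\bar{a}^{k}$. For $v\in\CA$ we have
\begin{align}
  \psi_{\hbar}(v)\,b=b\,\sigma(v), \qquad vb=b\,\sigma(\psi_{\hbar}(v)).
  \label{eq:psi-sigma}
\end{align}
Indeed, the first equality holds on $A$ and passes to products,
and the second is its image under $\sigma$.
Define the $\mathcal{C}$-linear map $W_{\hbar}$ on $\CA$ by
\begin{align*}
  W_{\hbar}(u_{1}\cdots u_{r})=\sum_{i=0}^{r}u_{1}\cdots u_{i}\shh\psi_{\hbar}(u_{i+1}\cdots u_{r})
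  \qquad (u_{1}, \ldots , u_{r}\in A).
\end{align*}
In \cite{T} these two maps are called $\psi^{\sh}$ and $w_{\hbar}^{\mathcal{S}, \sh}$.
We have $\iota\circ\psi_{\hbar}=\psi\circ\iota$ and, by \eqref{eq:iota},
$\iota\circ W_{\hbar}=W\circ\iota$.
So \eqref{eq:word} follows by applying $\iota$ to the next proposition.

\begin{prop}\label{prop:word}
  We have $W_{\hbar}(u\shh v)=W_{\hbar}(u\,\psi_{\hbar}(v))$ for $u, v\in\CA$.
\end{prop}

\begin{proof}
  For a word $w$ in $a, b$ and $v\in\mathfrak{H}$, we cut $w$ at each occurrence of $b$ and put
  \begin{align*}
    D(w; v)=\sum_{w=w_{1}bw_{2}}w_{1}\shh v\,\sigma(w_{2}).
  \end{align*}
  We extend $D$ by $\mathcal{C}$-linearity in $w$. By definition,
  \begin{align*}
    D(1; v)=0, \qquad D(wa; v)=D(w; v\bar{a}), \qquad D(wb; v)=D(w; vb)+w\shh v.
  \end{align*}
  Each element of $A$ contains exactly one $b$, at its beginning.
  Hence the second equality in \eqref{eq:psi-sigma} gives
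  \begin{align}
    W_{\hbar}(w)=D(wb; 1) \qquad (w\in\CA).
    \label{eq:W-D}
  \end{align}

  We prove the Leibniz rule
  \begin{align}
    D(u\shh w; v)=D(u; w\shh v)+D(w; u\shh v)
    \label{eq:Leibniz}
  \end{align}
  for all $v$, by induction on the total length of the words $u$ and $w$.
  It is symmetric in $u, w$ and trivial for $u=1$.
  For a pair $(ub, w)$, the left side is
  \begin{align*}
    D(u\shh w; vb)+u\shh w\shh v
     & =D(u; (w\shh v)b)+u\shh w\shh v+D(w; ub\shh v) \\
     & =D(ub; w\shh v)+D(w; ub\shh v).
  \end{align*}
  For a pair $(ua, wa)$, the left side is $D(ua\shh w+u\shh wa+\hbar\,u\shh w; v\bar{a})$,
  which the induction hypothesis splits into six terms.
  The three with first argument $ua$ or $u$ add up to $D(u; z)$, where
  \begin{align*}
    z & =(w\shh v\bar{a})(\bar{a}+\hbar)+wa\shh v\bar{a}                          \\
      & =(w\shh va+\hbar\,w\shh v)a-wa\shh va-\hbar\,wa\shh v=(wa\shh v)\bar{a}
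  \end{align*}
  by \eqref{eq:rule-a}.
  So they give $D(ua; wa\shh v)$.
  By symmetry the other three give $D(wa; ua\shh v)$, and \eqref{eq:Leibniz} is proved.

  Now consider $D(u\,\sigma(w); 1)$.
  The cuts inside $u$ contribute $D(u; w)$.
  The cuts inside $\sigma(w)$ contribute $\sum_{w=w_{1}bw_{2}}u\,\sigma(w_{2})\shh w_{1}=D(w; u)$.
  Thus \eqref{eq:Leibniz} yields $D(u\shh w; 1)=D(u\,\sigma(w); 1)$ for $u, w \in \mathfrak{H}$.
  For $u, v \in \CA$ we conclude from \eqref{eq:W-D} and \eqref{eq:psi-sigma} that
  \[
    W_{\hbar}(u\shh v)=D(ub\shh v; 1)=D(ub\,\sigma(v); 1)=W_{\hbar}(u\,\psi_{\hbar}(v)).
    \qedhere
  \]
\end{proof}

\begin{rem}
  The truncated values of shuffle type in \cite{T} are obtained by composing $W_{\hbar}$ with
  the sum \eqref{eq:def-Zq} restricted to $m_{r}<M$.
  Hence Proposition \ref{prop:word} contains their shuffle relation \cite[Proposition 4.2]{T}.
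\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A $q$-analogue of SMZV}\label{sec:qSMZV}

The $q$-analogue of the sum \eqref{eq:intro-S} is
\begin{align}
  Z_{q}^{\mathcal{S}, \ast}(g_{\bk})=\sum_{i=0}^{r}
  Z_{q}(g_{k_{1}}\cdots g_{k_{i}})\,Z_{q}(\psi(g_{k_{i+1}}\cdots g_{k_{r}})).
  \label{eq:def-ZS}
\end{align}

\begin{thm}\label{thm:comparison}
  For every index $\bk$, we have $W(g_{\bk})\in\mathfrak{h}^{0}$ and
  \begin{align*}
    Z_{q}^{\mathcal{S}, \ast}(g_{\bk})-Z_{q}(W(g_{\bk}))\in\mathcal{N}_{q}+\mathcal{P}_{q}.
  \end{align*}
  In particular, $Z_{q}^{\mathcal{S}, \ast}(g_{\bk})$ lies in $\mathcal{Z}_{q}$.
\end{thm}

\begin{proof}
  Write
  \begin{align}
    g_{\bk}=y^{s_{0}}g_{l_{1}}y^{s_{1}}\cdots g_{l_{p}}y^{s_{p}}
    \qquad (s_{j}\ge 0, \ l_{j}\ge 2).
    \label{eq:runs}
  \end{align}
  Each term of \eqref{eq:def-W} or \eqref{eq:def-ZS} comes from splitting
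  exactly one of the powers $y^{s_{j}}$ into two powers of $y$, possibly empty.
  Fix one of them, write $g_{\bk}=uy^{s}w$ accordingly, and put $v=\psi(w)$.
  Then $u, v\in\mathfrak{h}^{0}$.
  The $s+1$ corresponding terms of \eqref{eq:def-W} and of \eqref{eq:def-ZS} add up to
  the coefficient of $X^{s}$ in
  \begin{align*}
    Q(X)=uY(X)\sh vY(-X) \quad \text{and} \quad Z_{q}(uY(X))\,Z_{q}(vY(-X)),
  \end{align*}
  respectively.

  By \eqref{eq:YY} we have $uY(X)=u_{X}\sh Y(X)$, $vY(-X)=v_{-X}\sh Y(-X)$ and
  $Q(X)=u_{X}\sh v_{-X}$.
  By Lemma \ref{lem:reg}, the series $u_{X}$, $v_{-X}$ and hence $Q(X)$ lie in $\mathfrak{h}^{0}[[X]]$.
  This proves the first assertion.
  Put $\Gamma(X)=Z_{q}(Y(X))=\prod_{m\ge 1}(1+f_{m}X)$.
  Using \eqref{eq:key} three times, we obtain
  \begin{align*}
    Z_{q}(uY(X))\,Z_{q}(vY(-X))\equiv\Gamma(X)\Gamma(-X)Z_{q}(u_{X})Z_{q}(v_{-X})
    \equiv\Gamma(X)\Gamma(-X)Z_{q}(Q(X))
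  \end{align*}
  modulo $\mathcal{N}_{q}$.
  The second assertion follows, because $Z_{q}(Q(X))\in\mathcal{Z}_{q}[[X]]$ and
  \[
    \Gamma(X)\Gamma(-X)=\prod_{m\ge 1}(1-f_{m}^{2}X^{2})
    =\exp\Bigl(-\sum_{k\ge 1}\frac{Z_{q}(g_{2k})}{k}X^{2k}\Bigr)\in 1+\mathcal{P}_{q}[[X]].
    \qedhere
  \]
\end{proof}

\begin{defn}[\cite{T}]
  The $q$SMZV $\zeta_{q}^{\mathcal{S}}(\bk)$ is the class of $Z_{q}^{\mathcal{S}, \ast}(g_{\bk})$
  in $\mathcal{Z}_{q}/(\mathcal{N}_{q}+\mathcal{P}_{q})$.
\end{defn}

For completeness we recall the second representative used in \cite{T}.
Put $e_{k}=b(a+\hbar)a^{k-1}$ and
\begin{align*}
  E_{1^{m}}=\frac{1}{(m+1)!}\sum_{j=0}^{m}g_{1}^{\shh j}\shh e_{1}^{\shh (m-j)}, \qquad
  E_{\bk}=E_{1^{s_{0}}}e_{l_{1}}E_{1^{s_{1}}}\cdots e_{l_{p}}E_{1^{s_{p}}},
\end{align*}
where $\bk$ is written as in \eqref{eq:runs}.

\begin{prop}\label{prop:E}
  For every index $\bk$, we have $W_{\hbar}(E_{\bk})-W(g_{\bk})\in\mathfrak{n}$.
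  Hence the value $Z_{q}^{\mathcal{S}, \sh}(E_{\bk})=Z_{q}(W_{\hbar}(E_{\bk}))$ is defined,
  lies in $\mathcal{Z}_{q}$, and represents $\zeta_{q}^{\mathcal{S}}(\bk)$.
\end{prop}

This proposition is proved in Appendix \ref{sec:app}. The next section does not use it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relations of $q$SMZVs}\label{sec:relations}

\subsection{Double shuffle relation}

\begin{thm}\label{thm:main}
  For all indices $\bk$ and $\bl$, we have
  \begin{align*}
    \zeta_{q}^{\mathcal{S}}(\bk\ast\bl)=\zeta_{q}^{\mathcal{S}}(\bk)\,\zeta_{q}^{\mathcal{S}}(\bl),
    \qquad
    \zeta_{q}^{\mathcal{S}}(\bk\sh\bl)=(-1)^{\wt(\bl)}\zeta_{q}^{\mathcal{S}}(\bk, \overline{\bl}).
  \end{align*}
\end{thm}

\begin{proof}
  Give the non-zero integers Kontsevich's order
  $1\prec 2\prec 3\prec\cdots\prec -3\prec -2\prec -1$,
  and put $\tilde{f}_{m}=\mathrm{sgn}(m)f_{|m|}$.
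  Then \eqref{eq:def-ZS} is the absolutely convergent sum
  \begin{align*}
    Z_{q}^{\mathcal{S}, \ast}(g_{\bk})=\sum_{m_{1}\prec\cdots\prec m_{r}}
    \tilde{f}_{m_{1}}^{\,k_{1}}\cdots\tilde{f}_{m_{r}}^{\,k_{r}},
  \end{align*}
  where $i$ in \eqref{eq:def-ZS} counts the positive variables.
  Multiply two such sums, and split the result according as the last variable of the first sum
  comes after, comes before or equals that of the second.
  This is the recursion defining $\ast$, and repeating it gives the first relation.

  By Theorem \ref{thm:comparison}, the two sides of the second relation are represented by
  $Z_{q}(W(g_{\bk}\sh g_{\bl}))$ and $Z_{q}(W(g_{\bk}\psi(g_{\bl})))$.
  These are equal by \eqref{eq:word}.
\end{proof}

\subsection{Reversal relation and Ohno-type relation}

Taking the first index empty in the shuffle relation, we get the reversal relation
$\zeta_{q}^{\mathcal{S}}(\overline{\bl})=(-1)^{\wt(\bl)}\zeta_{q}^{\mathcal{S}}(\bl)$.

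For a non-empty index $\bk$, the Hoffman dual $\bk^{\vee}$ is the index whose word
$g_{\bk^{\vee}}$ is obtained from $g_{\bk}$ by exchanging $x$ and $y$
everywhere except in the first letter.

\begin{cor}
  Let $\bk$ be any non-empty index,
  and let $r$ and $s$ be the numbers of components of $\bk$ and $\bk^{\vee}$.
  For $m\ge 0$ we have
  \begin{align*}
    \sum_{\substack{\be\in(\mathbb{Z}_{\ge 0})^{r} \\ \wt(\be)=m}}\zeta_{q}^{\mathcal{S}}(\bk+\be)=
    \sum_{\substack{\be\in(\mathbb{Z}_{\ge 0})^{s} \\ \wt(\be)=m}}
    \zeta_{q}^{\mathcal{S}}((\bk^{\vee}+\be)^{\vee}).
  \end{align*}
\end{cor}

\begin{proof}
  Oyama \cite[Section 2]{Oyama} proved this identity for finite multiple zeta values.
  His proof uses only that the values lie in a commutative $\mathbb{Q}$-algebra,
  satisfy the two relations of Theorem \ref{thm:main},
  and vanish at the non-empty indices $(1, \ldots , 1)$.
  The $q$SMZVs have the last property by Theorem \ref{thm:comparison},
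  since \eqref{eq:YY} says that $W(y^{n})=0$ for $n\ge 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Proof of Proposition \ref{prop:E}}\label{sec:app}

By \eqref{eq:iota} we have $\iota(E_{1^{m}})=y^{m}$.
Hence $\iota(E_{\bk})=g_{\bk}$ and $\iota(W_{\hbar}(E_{\bk}))=W(g_{\bk})$.
By \eqref{eq:H0}, every $w\in\mathfrak{H}^{0}$ satisfies $w-\iota(w)\in\mathfrak{n}$.
In view of Theorem \ref{thm:comparison}, it is therefore enough to show that
$W_{\hbar}(E_{\bk})\in\mathfrak{H}^{0}$.
The series $P(X)$ and the formulas \eqref{eq:gen-E} and \eqref{eq:run} below come from
\cite[Appendix B]{T}. We derive them from a single product formula and the map $D$.

\subsection{A product formula}

Put
\begin{align*}
  \beta(X)=\frac{e^{dX}-1}{\hbar}\in\mathcal{C}[b][[X]], \qquad
  P(X)=\frac{1}{1-\beta(X)a}\in\Hhat[[X]].
\end{align*}
Let $\mathfrak{a}$ be the $\mathcal{C}$-span of the monomials other than $1$.
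It is an ideal of $\CA$ for both concatenation and $\shh$.
Moreover $\mathfrak{a}a\subset\mathfrak{H}^{0}$, because $da=\hbar g_{1}$ and $g_{k}a=g_{k+1}$.

Let $u=\lambda+u'a$ and $v=\mu+v'a$ with $\lambda, \mu\in\mathbb{Q}$ and $u', v'\in\mathfrak{a}$.
The series $U=uP(X)$ and $V=vP(T)$ satisfy $U=\lambda+U'a$ and $V=\mu+V'a$,
where $U'=u'+U\beta(X)$ and $V'=v'+V\beta(T)$. By \eqref{eq:rule-a},
\begin{align*}
  U\shh V=\lambda\mu+(U\shh V'+U'\shh V+\hbar\,U'\shh V')a.
\end{align*}
Expand the parenthesis by \eqref{eq:rule-b}.
There $U\shh V$ is multiplied by $\beta(X)+\beta(T)+\hbar\beta(X)\beta(T)=\beta(X+T)$.
Solving for $U\shh V$, we get
\begin{align}
  U\shh V=\Bigl\{\lambda\mu+\bigl((U\shh v')e^{dX}+(u'\shh V)e^{dT}+\hbar\,u'\shh v'\bigr)a\Bigr\}
  P(X+T).
  \label{eq:UV}
\end{align}
The case $T=-X$ shows that
\begin{align}
  uP(X)\shh vP(-X)\in\mathfrak{H}^{0}[[X]] \qquad (u, v\in\mathbb{Q}+\mathfrak{a}a).
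  \label{eq:PP}
\end{align}

The case $u=v=1$ of \eqref{eq:UV} reads $P(X)\shh P(T)=P(X+T)$.
As $P(X)=1+g_{1}X+\cdots$, it follows that $P(X)=\exp_{\shh}(g_{1}X)$.
Since $e_{1}=g_{1}+d$, we also get $\exp_{\shh}(e_{1}X)=P(X)e^{dX}$.
The product $E_{1^{m}}d=E_{1^{m}}\shh(e_{1}-g_{1})$ telescopes to
$(e_{1}^{\shh(m+1)}-g_{1}^{\shh(m+1)})/(m+1)!$.
Multiplying by $X^{m+1}$, summing and dividing by $\hbar$, we obtain
\begin{align}
  \sum_{m\ge 0}E_{1^{m}}b\,X^{m+1}=P(X)\beta(X)=\sum_{n\ge 0}(\beta(X)a)^{n}\beta(X).
  \label{eq:gen-E}
\end{align}

\subsection{Calculation of $W_{\hbar}(E_{\bk})$}

We use $W_{\hbar}(E_{\bk})=D(E_{\bk}b; 1)$.
The element $E_{\bk}b$ is the product of the factors $E_{1^{s_{j}}}b$,
separated by polynomials in $a$.
So every cut occurs in one of these factors.
Fix one, write $E_{\bk}=uE_{1^{s}}w$ accordingly, and put $v=\psi_{\hbar}(w)$.
Then $E_{\bk}b=u\,(E_{1^{s}}b)\,\sigma(v)$ by \eqref{eq:psi-sigma}.
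For $l\ge 2$ we have $e_{l}=e_{l-1}a$ and $\psi_{\hbar}(e_{l})=-\psi_{\hbar}(g_{l-1})a$.
Hence $u, v\in\mathbb{Q}+\mathfrak{a}a$.

Replace $E_{1^{s}}b$ by its generating series \eqref{eq:gen-E}, and write $\beta=\beta(X)$.
A cut in this series occurs in one of the factors $\beta$.
Summing over what stands to the left and to the right of that factor gives
$uP(X)$ and $(1-a\beta)^{-1}\sigma(v)$, respectively.
By \eqref{eq:rule-b}, the $n$ cuts of $b^{n}$ together contribute the right factor $nb^{n-1}$.
So the cuts of $\beta$ contribute $\partial\beta/\partial b=Xe^{dX}$, and the total is
\begin{align}
  X\,uP(X)\shh v(1-\beta\bar{a})^{-1}e^{dX}=X\,uP(X)\shh vP(-X).
  \label{eq:run}
\end{align}
Here we used $1-\beta\bar{a}=e^{dX}+\beta a=e^{dX}(1-\beta(-X)a)$.
The contribution of the factor $E_{1^{s}}b$ is the coefficient of $X^{s+1}$ in \eqref{eq:run},
which lies in $\mathfrak{H}^{0}$ by \eqref{eq:PP}.
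Thus $W_{\hbar}(E_{\bk})\in\mathfrak{H}^{0}$, as required. \qed

\begin{rem}
  We also recover the comparison formula \cite[Theorem 5.8]{T}.
  Let $\bk$ be admissible.
  By \eqref{eq:PP}, the series $E_{\bk}P(X)\shh P(-X)$ is congruent modulo $\mathfrak{n}$
  to its image under $\iota$, which is $(g_{\bk})_{X}$.
  Hence \eqref{eq:key} and Proposition \ref{prop:product} give
  \begin{align*}
    Z_{q}(g_{\bk}Y(X))\equiv\Gamma(X)Z_{q}((g_{\bk})_{X})
    \equiv\Gamma(X)e^{-Z_{q}(g_{1})X}Z_{q}(E_{\bk}P(X)) \mod \mathcal{N}_{q}.
  \end{align*}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

  \bibitem{BR}
  H.~Bachmann and Risan,
  Formal finite multiple zeta values,
  preprint, arXiv:2608.15480.

  \bibitem{Bur}
  A.~Burmester,
  A generalization of formal multiple zeta values related to multiple Eisenstein series
  and multiple $q$-zeta values,
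  arXiv:2307.02370.

  \bibitem{GK}
  L.~Guo and W.~Keigher,
  Baxter algebras and shuffle products,
  \textit{Adv. Math.} \textbf{150} (2000), 117--149.

  \bibitem{Hoffman}
  M.~E.~Hoffman,
  Quasi-shuffle products,
  \textit{J. Algebraic Combin.} \textbf{11} (2000), 49--68.

  \bibitem{IKZ}
  K.~Ihara, M.~Kaneko and D.~Zagier,
  Derivation and double shuffle relations for multiple zeta values,
  \textit{Compos. Math.} \textbf{142} (2006), 307--338.

  \bibitem{Jar}
  D.~Jarossay,
  Double m\'elange des multiz\^etas finis et multiz\^etas sym\'etris\'es,
  \textit{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 767--771.

  \bibitem{Kaneko}
  M.~Kaneko,
  An introduction to classical and finite multiple zeta values,
  \textit{Publ. Math. Besan\c{c}on} 2019/1, 103--129.

  \bibitem{KZ}
  M.~Kaneko and D.~Zagier,
  Finite multiple zeta values, manuscript.

  \bibitem{OSY}
  M.~Ono, S.~Seki and S.~Yamamoto,
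  Truncated $t$-adic symmetric multiple zeta values and double shuffle relations,
  \textit{Res. Number Theory} \textbf{7} (2021); arXiv:2009.04112.

  \bibitem{Oyama}
  K.~Oyama,
  Ohno-type relation for finite multiple zeta values,
  \textit{Kyushu J. Math.} \textbf{72} (2018), 277--285; arXiv:1506.00833.

  \bibitem{T1}
  Y.~Takeyama,
  The algebra of a $q$-analogue of multiple harmonic series,
  \textit{SIGMA} \textbf{9} (2013), 061, 15 pp.

  \bibitem{T}
  Y.~Takeyama,
  A $q$-analogue of symmetric multiple zeta value,
  \textit{Ramanujan J.}, doi:10.1007/s11139-023-00755-9; arXiv:2301.12650.

\end{thebibliography}

\end{document}
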